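\documentclass[prl,aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The Fastest Photon-Assisted Electron Pump:\\
Sharp Limits on the Current and Noise of a Double Quantum Dot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dc current that noninteracting electrons can carry across a tunnel
coupling $w$ is shown to be at most $0.7246\,ew/\hbar$, for any leads and
any driving, and the least noise compatible with each current is found in
closed form. A sinusoidally driven double quantum dot reaches these limits
at high frequency if its leads have a specified spectral density. At Rabi
splitting $\Omega_R$ it then pumps $0.3623\,e\Omega_R/\hbar$ instead of
$e\Omega_R/4\hbar$, absorbing exactly one photon per electron. For unbiased
leads of constant spectral density, the high-frequency optimum over all gate
waveforms is $ew/4\hbar$, and an optimal waveform is given explicitly.
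\end{abstract}
\maketitle

Microwaves can drive electrons through a nanostructure without any dc bias,
at a rate governed by the coherence of the driven states \cite{review}. The
basic example is the double-dot pump of Stafford and Wingreen \cite{sw}.
They solved it exactly for an energy-independent coupling $\Gamma$ to the
leads, and found that the resonant current peaks at $e\Omega_R/4\hbar$ when
$\Gamma$ equals the Rabi splitting $\Omega_R$. Strass, H\"anggi, and Kohler
\cite{shk} showed that photon sidebands reduce this current at finite drive
amplitude, and obtained an optimal Fano factor of $7/32$. Related work has
tuned the harmonics of the drive \cite{rg}, the spectral density of the leads
\cite{leads}, or the hoppings of a chain \cite{chains}, in each case within a
chosen family of devices. The limit imposed by the tunneling matrix element
$w$ itself has, to our knowledge, remained undetermined. Under a large dc
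bias, a double dot with constant couplings carries up to $ew/2\hbar$, or
$ew/\sqrt2\hbar$ in the Coulomb blockade regime \cite{sn}. A uniform infinite
chain carries $2ew/\pi\hbar$, while the norm of the current operator would
allow $ew/\hbar$.

In this Letter, we determine this limit for noninteracting electrons and
construct a pump that reaches it. Let $\theta_*\simeq1.1656$ be the root of
$\tan\theta=2\theta$ in $(0,\pi/2)$, and put
$F_*=\cos^2\theta_*\simeq0.1554$ and
$c_*=\sin^2\theta_*/\theta_*\simeq0.7246$. For arbitrary leads,
temperatures, biases, and time-dependent voltages, the dc current $\bar J$ and
its Fano factor $F$ satisfy
\begin{equation}
|\bar J|\le c(F)\,\frac{ew}{\hbar},\qquad
c(F)=\begin{cases}
(1-F)/\arccos\sqrt F, & F\le F_*,\\
c_*, & F\ge F_*.
\end{cases}
\label{main}
\end{equation}
Every point of the curve $0\le F\le F_*$ is approached by a sinusoidally
driven double dot with suitably shaped leads, even against an opposing bias.
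The bound therefore cannot be improved. With the drive of Ref.~\cite{sw} and
the same Rabi splitting, the optimal leads raise the maximum current by
$45\%$ and bring the Fano factor below $7/32$. We also find the best gate
waveform, at high frequency, for the original model with constant couplings.

The proof of Eq.~(\ref{main}) combines two known tools. One is the
decomposition of free-fermion charge transfer into independent binomial
events \cite{ai}. The other is a speed limit on the entanglement angles of a
Gaussian state, due to Ran \cite{ran}, which we rederive in the form needed
here. The leads are then designed by prescribing a scattering phase, in the
spirit of Krein's spectral shift function and of broadband matching theory
\cite{krein}.

We take the Hamiltonian of Ref.~\cite{sw},
\begin{align}
H(t)={}&\sum_{i=1}^2\epsilon_i(t)d_i^\dagger d_i
+w(d_2^\dagger d_1+\text{H.c.})
+\sum_{{\bf k},\ell}\epsilon_{{\bf k}\ell}
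c_{{\bf k}\ell}^\dagger c_{{\bf k}\ell}\nonumber\\
&+\sum_{\bf k}\left(V_{{\bf k}L}c_{{\bf k}L}^\dagger d_1
+V_{{\bf k}R}c_{{\bf k}R}^\dagger d_2+\text{H.c.}\right),
\label{ham}
\end{align}
with $w>0$, but leave both the levels $\epsilon_i(t)$ and the spectral
densities $\Gamma^\ell(\epsilon)=2\pi\sum_{\bf k}|V_{{\bf k}\ell}|^2
\delta(\epsilon-\epsilon_{{\bf k}\ell})$ free. An overbar denotes a time
average, and $\hbar=1$ except in final results. A periodic drive is resonant
if the effective hopping $\tilde w(t)$ below has the period of the drive. Its
Rabi splitting is then $\Omega_R=2\lambda$, where
\begin{equation}
\tilde w(t)=w\exp\Big[i\int_0^t(\epsilon_2-\epsilon_1)\,dt'\Big],\qquad
\lambda=\big|\overline{\tilde w}\big|.
\label{lambda}
\end{equation}
For the $N$-photon resonance $\epsilon_{1,2}=\mp(N\omega+V\cos\omega t)/2$ of
Ref.~\cite{sw}, one has $\lambda=w|{\rm J}_N(V/\omega)|$, with ${\rm J}_N$ a
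Bessel function.

We begin with a closed system whose leads have finitely many levels; the
bound will not depend on their number. Cut the system at the interdot barrier
and write its one-particle Hamiltonian as
$h(t)=h_L(t)+h_R(t)+W(t)+W^\dagger(t)$, where $W$ maps the left side to the
right side. All three operators may be arbitrary. Let $\|W\|_1$ be the sum of
the singular values of $W$, which equals $w$ for Eq.~(\ref{ham}). The initial
state is any mixture of Slater determinants whose orbitals each lie on one
side. This includes decoupled sides at any temperatures and chemical
potentials. Let $Q$ be the number of electrons gained by the right side up to
time $t$, and $F={\rm Var}\,Q/|\langle Q\rangle|$. We shall prove that
\begin{equation}
|\langle Q\rangle|\le c(F)\,A,\qquad A=\int_0^t\|W(t')\|_1\,dt'.
\label{area}
\end{equation}
Taking the leads to be infinite and then $t\to\infty$ gives Eq.~(\ref{main}).

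For a single determinant the one-particle density matrix $C$ is a projector,
and $i\dot C=[h,C]$. Its blocks $X=C_{RR}$ and $D=C_{RL}$ thus satisfy
\begin{equation}
DD^\dagger=X(1-X),\qquad i\dot X=[h_R,X]+WD^\dagger-DW^\dagger .
\label{blocks}
\end{equation}
Let $\xi_j$ be orthonormal eigenvectors of $X$, with eigenvalues
$\sin^2\phi_j$ and $0\le\phi_j\le\pi/2$. For $0<\phi_j<\pi/2$, the first
relation gives $D^\dagger\xi_j=\sin\phi_j\cos\phi_j\,\eta_j$ with orthonormal
$\eta_j$. The diagonal elements of the second relation then give
\begin{equation}
\dot\phi_j={\rm Im}\,\langle\xi_j|W|\eta_j\rangle,\qquad
\sum_j|\dot\phi_j|\le\|W\|_1 .
\label{flow}
\end{equation}
This is the number-conserving case of the inequality of Ref.~\cite{ran}.
Degeneracies and end points cause no difficulty. If $h$ is piecewise constant,
the eigenvalues and eigenvectors of $X$ can be chosen analytic on each piece
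\cite{kato}. Each eigenvalue is then either constant or equal to $0$ or $1$
only at isolated times, so Eq.~(\ref{flow}) may be integrated. The angles
$\theta_j=|\phi_j(t)-\phi_j(0)|$ therefore obey $\sum_j\theta_j\le A$. This
extends to a general $h(t)$ by continuity of the spectrum of $X$.

The number $n_R$ of electrons on the right has the generating function
$\langle e^{\chi n_R}\rangle=\det[1+(e^\chi-1)X]$ \cite{ai}, and each
$\phi_j(0)$ is $0$ or $\pi/2$. Hence $Q$ is distributed as a sum of
independent transfers of one electron, to the right or to the left, with
probabilities $p_j=\sin^2\theta_j$. Let $\sum'$ denote the sum over $j$,
averaged over the determinants in the mixture. Put $S=\sum'p_j$ and
$P=\sum'p_j^2/S$. Since mixing can only add to the variance,
\begin{equation}
|\langle Q\rangle|\le S,\qquad {\rm Var}\,Q\ge S(1-P),
\label{moments}
\end{equation}
and so $P\ge1-F$. Now consider
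$\psi(p)=p^{-1}\arcsin\sqrt p=p^{-1/2}+\frac16p^{1/2}+\cdots$. All
coefficients of this series are positive and only the second term is concave,
so $\psi''\ge\frac34p^{-5/2}-\frac1{24}p^{-3/2}>0$ on $(0,1)$. Jensen's
inequality with weights $p_j/S$ gives
\begin{equation}
A\ge{\sum}'p_j\psi(p_j)\ge S\psi(P)\ge
|\langle Q\rangle|\min_{p\ge1-F}\psi(p).
\end{equation}
The convex function $\psi$ takes its least value $1/c_*$ at $p=1-F_*$. The
last minimum is therefore $1/c(F)$, which proves Eq.~(\ref{area}).

The proof shows what an optimal pump must do: every attempted transfer should
succeed with the same probability $\sin^2\theta$. To arrange this, consider
first a static junction of two levels at zero energy, with hopping $\lambda$
and with a lead self-energy $\Sigma(z)$ on each level. Put $y(z)=z-\Sigma(z)$,
so that $\Gamma(E)=2\,{\rm Im}\,y(E+i0)$. The transmission probability is
\begin{equation}
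T(E)=\frac{\lambda^2\Gamma^2}{|y^2-\lambda^2|^2}
=\sin^2\arg\frac{y+\lambda}{y-\lambda}.
\label{trans}
\end{equation}
For $0<\theta\le\pi/2$ we choose
\begin{equation}
y(z)=\lambda\coth\left[\frac{\theta}{2\pi}\ln\frac{z+B}{z-B}\right],
\qquad B=\frac{\pi\lambda}{\theta}.
\label{y}
\end{equation}
Then $(y+\lambda)/(y-\lambda)=[(z+B)/(z-B)]^{\theta/\pi}$, so $T=\sin^2\theta$
for $|E|<B$ and $T=0$ outside this band. The function $\Sigma_\theta=z-y$ is
bounded and analytic off $[-B,B]$, and the choice of $B$ makes it $O(1/z)$ at
infinity. By Cauchy's formula it is the self-energy of a physical lead, whose
spectral density is
\begin{equation}
\Gamma_\theta(E)=\frac{2\lambda\sin\theta}
{\cosh\left[\dfrac\theta\pi\ln\dfrac{B+E}{B-E}\right]-\cos\theta}>0,
\qquad |E|<B .
\label{gamma}
\end{equation}
By Laguerre's continued fraction \cite{wall}, this lead is a semi-infinite
chain, starting at the dot, with hoppings
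$b_n=B[(n^2-\theta^2/\pi^2)/(4n^2-1)]^{1/2}$, $n\ge1$. The familiar uniform
chain is the case $\theta=\pi/2$.

We now return to the driven system. Let the leads have bands
$|\epsilon-E_\ell|<B$ with $E_R-E_L=N\omega$. For $(i,\ell)=(1,L)$ and
$(2,R)$, define $u_i(t)=\exp[-i\int_0^t(\epsilon_i-E_\ell)dt']$. We assume
that the $u_i$ are fixed $2\pi$-periodic functions of $\omega t$ with
$\bar u_i\ne0$, and take
\begin{equation}
\Gamma^\ell(E_\ell+E)=\Gamma_\theta(E)/|\bar u_i|^2 ,
\label{design}
\end{equation}
with $\lambda$ given by Eq.~(\ref{lambda}). At zero temperature the left band
is full and the right band is empty if $\mu_L\ge E_L+B$ and $\mu_R\le E_R-B$.
For $\omega>2B$ each band contains only one photon sideband of an incident
electron. Floquet scattering theory \cite{floquet} then reduces exactly to the
two-channel formulas
\begin{equation}
\bar J=\frac{e}{2\pi}\int_{-B}^{B}T_\omega\,dE,\qquad
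F=\frac{\int T_\omega(1-T_\omega)\,dE}{\int T_\omega\,dE},
\label{landauer}
\end{equation}
where $0\le T_\omega(E)\le1$ is the probability of transmission from
$E_L+E$ to $E_R+E$.

To evaluate $T_\omega$, remove the phase $e^{-iE_\ell t}$ from each lead and
the phase $e^{-iE_\ell t}u_i$ from each dot. Eliminating the leads gives the
Green function ${\cal G}=(E+m\omega-{\cal K})^{-1}$, where
\begin{equation}
{\cal K}=\begin{pmatrix}
u_1^*\Sigma_1(E+m\omega)u_1 & \tilde w^*\\
\tilde w & u_2^*\Sigma_2(E+m\omega)u_2
\end{pmatrix},\qquad \Sigma_i=\frac{\Sigma_\theta}{|\bar u_i|^2}.
\end{equation}
These operators act on periodic functions, with $m$ diagonal in the basis
$|m\rangle=e^{-im\omega t}$ and with $u_i$ and $\tilde w$ acting by
multiplication. One has
$T_\omega=\Gamma^L\Gamma^R|\langle0|u_2{\cal G}_{21}u_1^*|0\rangle|^2$.

Fix $|E|<B$ and let $\omega\to\infty$. Since ${\cal K}$ stays bounded, the
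$m\ne0$ block of ${\cal G}^{-1}$ has an inverse of norm $O(1/\omega)$. Also
$\Sigma_\theta(E+m\omega)=O(1/\omega)$ for $m\neq0$. The $m=0$ block of
${\cal K}$ therefore tends to a $2\times2$ matrix ${\cal K}_0$ with diagonal
elements $\Sigma_\theta(E)$ and off-diagonal elements $\overline{\tilde w}$
and $\overline{\tilde w}^{\,*}$. The matrix $E-{\cal K}_0$ is invertible
because $\Gamma_\theta(E)>0$. By block inversion, ${\cal G}$ converges in norm
to $(E-{\cal K}_0)^{-1}$ on $m=0$ and to zero elsewhere. The factors
$\bar u_i$ cancel against Eq.~(\ref{design}), and $T_\omega$ tends to the
static transmission (\ref{trans}). Dominated convergence in
Eq.~(\ref{landauer}) yields
\begin{equation}
\bar J\to\frac{e\Omega_R}{2\hbar}\,\frac{\sin^2\theta}{\theta},\qquad
F\to\cos^2\theta .
\label{result}
\end{equation}
Any other leads of fixed finite bandwidth reduce in the same way to a static
junction with hopping $\lambda$, to which Eq.~(\ref{area}) applies. Among such
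leads, Eq.~(\ref{result}) with $\theta_*\le\theta\le\pi/2$ is thus the best
possible high-frequency performance at a given $\Omega_R$.

Two drives deserve attention. The first is that of Ref.~\cite{sw}, for which
$E_{L,R}=\mp N\omega/2$ and $\bar u_i={\rm J}_0(V/2\omega)$. At
$\theta=\theta_*$ it pumps $0.3623\,e\Omega_R/\hbar$ with $F=0.155$. At
$\theta=\pi/2$ it pumps $e\Omega_R/\pi\hbar$ without noise, which still
exceeds $e\Omega_R/4\hbar$. The second drive moves both levels together,
$\epsilon_1=\epsilon_2=E_L+V\cos\omega t$, so that
$|\bar u_1|=|{\rm J}_0(V/\omega)|$ and $|\bar u_2|=|{\rm J}_N(V/\omega)|$.
Now $\lambda=w$, and Eq.~(\ref{result}) traces out the whole curve
$\bar J=c(F)ew/\hbar$, $0\le F\le F_*$. This proves that Eq.~(\ref{main}) is
sharp for the Hamiltonian (\ref{ham}), even with a single sinusoidal gate
voltage and $\mu_L\le\mu_R$.

Most of the gain survives with much simpler leads. In the static junction, one
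auxiliary dot on each side gives $\Sigma=b^2/(z+i\gamma)$. For
$b=\gamma=\sqrt3\lambda$, Eq.~(\ref{trans}) becomes
$T={\rm Im}\,[6\sqrt3/(x^4-4x^2+6-6\sqrt3\,i)]$ with $x=E/\lambda$. The
expression in brackets has $x$ integral $\frac{3\pi}{2}e^{i\pi/3}$. The current
is therefore $3\sqrt3\,e\lambda/8\hbar$, or about $90\%$ of the limit.

The large current costs nothing in photon efficiency. In Ref.~\cite{sw} the
efficiency is shown to approach one electron per photon for
$\Gamma\ll\Omega_R$, where the current is small. Here, for every $\omega>2B$,
a transmitted electron absorbs exactly $N$ photons and a reflected electron
absorbs none. The current is unchanged by an opposing bias up to
$\mu_R-\mu_L=N\omega-2B$, at which a fraction $1-2B/N\omega$ of the absorbed
power is stored as electrochemical energy.

It is natural to ask how much can be gained by shaping the drive instead of
the leads. We therefore take constant $\Gamma^L$ and $\Gamma^R$, and a common
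Fermi function $f$ with $\mu_L=\mu_R=0$. Consider any resonant drive with
fixed sideband amplitudes $a_{i\nu}$,
\begin{equation}
v_i(t)\equiv\exp\Big[-i\int_0^t\epsilon_i\,dt'\Big]
=\sum_\nu a_{i\nu}e^{-i\nu\omega t},
\end{equation}
where $\nu$ runs in unit steps over the same set for both dots. Then
$\sum_\nu|a_{i\nu}|^2=1$ and $\lambda=w|\sum_\nu a_{2\nu}^*a_{1\nu}|$. We show
that as $\omega\to\infty$
\begin{equation}
|\bar J|\le\frac{e\Omega_R}{4\hbar}\sqrt{1-\frac{\Omega_R^2}{4w^2}}
\le\frac{ew}{4\hbar},
\label{flat}
\end{equation}
and that the first bound is attained for every $0<\Omega_R<2w$.

Let ${\cal U}(t,t')$ be the propagator of two levels at zero energy with
hopping $\tilde w(t)$ and widths $\Gamma^{L,R}$. The exact current is
$\bar J=(e/2\pi)\int f\,(T_{RL}-T_{LR})\,dE$ \cite{floquet}, with
\begin{equation}
T_{RL}(E)=\Gamma^L\Gamma^R\,\overline{\Big|\int_0^\infty d\tau\,
{\cal U}_{21}(t,t-\tau)\,v_1^*(t-\tau)\,e^{iE\tau}\Big|^2},
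\end{equation}
and with $1\leftrightarrow2$ for $T_{LR}$. Compare ${\cal U}(t,t-\tau)$ with
the propagator for the averaged hopping $\overline{\tilde w}$. An integration
by parts in Dyson's equation shows that their difference is $O(1/\omega)$ at
fixed $\tau$, uniformly in $t$. Both are bounded by
$\exp(-\tau\min_\ell\Gamma^\ell/2)$, so the difference tends to zero in
$L^2(d\tau)$. By Plancherel's theorem, using the averaged propagator changes
$\bar J$ by an amount that vanishes as $\omega\to\infty$. The time average
then removes cross terms between sidebands, leaving
\begin{equation}
\bar J=\frac{e}{2\pi}\int dE\,T_0(E)\sum_\nu
\left(|a_{1\nu}|^2-|a_{2\nu}|^2\right)f(E+\nu\omega)+o(1).
\label{rwa}
\end{equation}
This extends the sinusoidal result of Ref.~\cite{shk}. Here
$T_0=\Gamma^L\Gamma^R\lambda^2/|(E+i\Gamma^L/2)(E+i\Gamma^R/2)-\lambda^2|^2$,
whose integral is
\begin{equation}
\int\frac{dE}{2\pi}\,T_0=\bigg[\sum_{\ell}\Big(\frac1{\Gamma^\ell}
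+\frac{\Gamma^\ell}{4\lambda^2}\Big)\bigg]^{-1}\le\frac\lambda2,
\label{t0}
\end{equation}
with equality at $\Gamma^L=\Gamma^R=\Omega_R$. In the sum over $\nu$ we may
replace $f$ by $f-\frac12$. By the Schwarz inequality, the modulus of that sum
is then at most
\begin{equation}
\frac12\sum_\nu\big||a_{1\nu}|-|a_{2\nu}|\big|\,
\big(|a_{1\nu}|+|a_{2\nu}|\big)
\le\Big[1-\Big(\sum_\nu|a_{1\nu}a_{2\nu}|\Big)^2\Big]^{1/2}
\le\sqrt{1-\lambda^2/w^2},
\label{overlap}
\end{equation}
which is the standard relation between distance and fidelity \cite{fg}. This
proves Eq.~(\ref{flat}). Physically, Rabi oscillation needs the sideband
spectra of the dots to overlap, whereas rectification needs them to lie on
opposite sides of the Fermi level.

The best compromise between these demands is struck by
\begin{equation}
\epsilon_2(t)=-\epsilon_1(t)=
\frac{\pi\hbar\omega}{4K\sqrt{1-k^2\sin^2(\omega t/2)}},
\label{wave}
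\end{equation}
where $K$ is the complete elliptic integral of modulus $k$. Let $K'$ be the
complementary integral and $q=e^{-\pi K'/K}$ the nome. The mean of
$\epsilon_2$ is $\omega/2$, so $\nu$ is a half-integer. Because the waveform
is even in $t$, the amplitudes $a_{2\nu}\equiv a_\nu$ are real, and
$a_{1\nu}=a_{-\nu}$. The substitution $\omega t/2={\rm am}\,\zeta$ gives
$\int_0^t\epsilon_2\,dt'=\pi\zeta/2K$ and
\begin{equation}
a_{-\nu}=\frac1\pi\int_{-K}^{K}e^{-i\pi\zeta/2K}
({\rm cn}\,\zeta-i\,{\rm sn}\,\zeta)^{2\nu}\,{\rm dn}\,\zeta\,d\zeta .
\end{equation}
The integrand has period $2K$. For $\nu>0$ it is analytic in the strip
$-2K'\le{\rm Im}\,\zeta\le0$, because ${\rm cn}-i\,{\rm sn}$ vanishes at the
simple pole $\zeta=-iK'$ of ${\rm dn}$. We may therefore shift $\zeta$ by
$-2iK'$. This multiplies the exponential by $q$, reverses the signs of
${\rm cn}$ and ${\rm dn}$, and leaves ${\rm sn}$ unchanged. Since $2\nu$ is
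odd and ${\rm cn}+i\,{\rm sn}=({\rm cn}-i\,{\rm sn})^{-1}$, we obtain
$a_{-\nu}=qa_\nu$ for every $\nu>0$. Hence $\sum_{\nu>0}a_\nu^2=1/(1+q^2)$,
and
\begin{equation}
\frac\lambda w=\frac{2q}{1+q^2},\qquad
\sum_{\nu<0}\left(a_{1\nu}^2-a_{2\nu}^2\right)=\frac{1-q^2}{1+q^2}
=\sqrt{1-\frac{\lambda^2}{w^2}} .
\end{equation}
As $\omega\to\infty$, $f(E+\nu\omega)$ tends to $1$ for $\nu<0$ and to $0$ for
$\nu>0$. With $\Gamma^L=\Gamma^R=\Omega_R$, the first bound in
Eq.~(\ref{flat}) is thus attained for every $0<q<1$.

For small $q$, Eq.~(\ref{wave}) reduces to the weak sinusoidal drive of
Ref.~\cite{sw}. The overall maximum $ew/4\hbar$ occurs at $q=\sqrt2-1$ and
$\Gamma^{L,R}=\sqrt2\,w$, where the waveform is a train of sharp pulses. By
comparison, the sinusoid at the one-photon resonance gives
$(ew/2\hbar)\,{\rm J}_1(V/\omega)\,{\rm J}_0^2(V/2\omega)$ \cite{shk}, which
peaks near $0.21\,ew/\hbar$. The shaped leads of Eq.~(\ref{design}), with the
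common drive, exceed this by a factor of about $3.4$.

We have not found the exact optimum for constant couplings at finite
frequency, but it cannot exceed $ew/2\hbar$. Indeed, $\langle Q\rangle$
increases with the initial occupations on the left and decreases with those on
the right, so it is greatest for a full left lead and an empty right lead. The
lead correlation functions are then local in time, and the $2\times2$ density
matrix of the dots obeys \cite{gp}
$\dot\rho=-i[h_{\rm dots},\rho]-\frac12\{\hat\Gamma,\rho\}
+\Gamma^L|1\rangle\langle1|$, with
$\hat\Gamma={\rm diag}(\Gamma^L,\Gamma^R)$. The time average of
$d\,{\rm tr}\rho^2/dt$ vanishes, which gives
\begin{equation}
(\Gamma^L+\Gamma^R)\,\overline{|\rho_{12}|^2}
=\Gamma^L\,\overline{\rho_{11}(1-\rho_{11})}-\Gamma^R\,\overline{\rho_{22}^2}.
\end{equation}
The particle current is
$j=\Gamma^L(1-\bar\rho_{11})=\Gamma^R\bar\rho_{22}\le2w\overline{|\rho_{12}|}$.
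By convexity,
$(\Gamma^L+\Gamma^R)j^2/4w^2\le j-j^2/\Gamma^L-j^2/\Gamma^R$, so $j$ is
bounded by Eq.~(\ref{t0}) with $\lambda=w$. No waveform, at any frequency, can
therefore replace the shaping of the leads.

The restriction to noninteracting electrons in Eq.~(\ref{main}) is essential.
If arbitrary charge-conserving interactions can be switched on within each
side, the supremum of the current is the full operator norm $ew/\hbar$. To see
this, we use a charge register as a phase reference, following an idea of
{\AA}berg \cite{aberg}. Let $|n\rangle$ be a state in which $n$ electrons have
crossed the barrier. Each side can read $n$ from its own charge and rearrange
its electrons accordingly, with any desired phase. Hence $|n\rangle$ and
$|n+1\rangle$ can be made to differ only in which dot is occupied, so that the
barrier couples them with amplitude $w$. Any other $|n'\rangle$ can be frozen
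by emptying both dots. Successive rotations thus prepare
$M^{-1/2}\sum_{n=0}^{M-1}(-i)^n|n\rangle$ in a time of at most $\pi M/2w$.
Now alternate rapidly between coupling all pairs $(n,n+1)$ with $n$ even and
all those with $n$ odd. This produces the Hamiltonian
$\frac w2\sum_n(|n+1\rangle\langle n|+\text{H.c.})$, whose velocity operator is
conserved. Its mean in the prepared state is $w(1-1/M)$, which tends to $w$ as
$M\to\infty$.

Equation (\ref{area}) also covers double quantum wells. Nothing was assumed
about the internal structure of $h_L$, $h_R$, or $W$, so transverse modes,
spin, disorder, and interface scattering are all included. One need only
replace $w$ in Eq.~(\ref{main}) by the sum of the singular values of the
interwell tunneling matrix.

In conclusion, we have found the exact boundary of the currents and noise
levels available to a noninteracting pump with a given tunnel coupling. The
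largest current is $0.7246\,ew/\hbar$, and the largest noiseless current is
$2ew/\pi\hbar$. The bounds hold for any drive, and a sinusoidally driven double
dot with the leads of Eq.~(\ref{design}) attains them in the high-frequency
limit. With constant couplings and no bias, the high-frequency optimum is
$ew/4\hbar$, reached by the waveform (\ref{wave}).

\begin{thebibliography}{99}
\bibitem{review} W.~G. van der Wiel {\it et al.}, Rev. Mod. Phys. {\bf 75}, 1
(2003); G. Platero and R. Aguado, Phys. Rep. {\bf 395}, 1 (2004).
\bibitem{sw} C.~A. Stafford and N.~S. Wingreen, Phys. Rev. Lett. {\bf 76},
1916 (1996).
\bibitem{shk} M. Strass, P. H\"anggi, and S. Kohler, Phys. Rev. Lett.
{\bf 95}, 130601 (2005).
\bibitem{rg} N. Rohling and F. Grossmann, arXiv:1012.4663.
\bibitem{leads} T. Ehrlich and G. Schaller, arXiv:2103.04322; J. Molina,
S.~P. Mandal, M. Pandit, and J. Prior, arXiv:2606.17026.
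\bibitem{chains} C.-H. Wang, F. Li, and L. Jiang, arXiv:2203.00012 (on bosonic
transducers); Z. Yao, arXiv:2611.41531.
\bibitem{sn} T.~H. Stoof and Yu.~V. Nazarov, Phys. Rev. B {\bf 53}, 1050
(1996).
\bibitem{ai} A.~G. Abanov and D.~A. Ivanov, Phys. Rev. Lett. {\bf 100},
086602 (2008); I. Klich, arXiv:cond-mat/0209642.
\bibitem{ran} S.-J. Ran, arXiv:2608.19020, Theorem 1.
\bibitem{krein} D.~R. Yafaev, {\it Mathematical Scattering Theory: General
Theory} (AMS, Providence, 1992); R.~M. Fano, J. Franklin Inst. {\bf 249}, 57
(1950).
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1976), Chap.~II, \S6.
\bibitem{wall} H.~S. Wall, {\it Analytic Theory of Continued Fractions}
(Van Nostrand, New York, 1948).
\bibitem{floquet} M. Moskalets and M. B\"uttiker, Phys. Rev. B {\bf 66},
205320 (2002); {\bf 70}, 245305 (2004); S. Kohler, J. Lehmann, and
P. H\"anggi, Phys. Rep. {\bf 406}, 379 (2005).
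\bibitem{fg} C.~A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory
{\bf 45}, 1216 (1999).
\bibitem{gp} S.~A. Gurvitz and Ya.~S. Prager, Phys. Rev. B {\bf 53}, 15932
(1996).
\bibitem{aberg} J. {\AA}berg, Phys. Rev. Lett. {\bf 113}, 150402 (2014).
\end{thebibliography}

\end{document}
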